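\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\wri}{\operatorname{wr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The slice-Bennequin inequality for the FDTC via $S^2\times S^2$]
{The slice-Bennequin inequality for the fractional Dehn twist coefficient
via surfaces in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller proved that the slice-Bennequin inequality remains true when the writhe
of a braid is replaced by its fractional Dehn twist coefficient (FDTC). His
proof passes through the homogenization of the Upsilon invariant from knot Floer
homology. We give a short, direct proof. Band moves lead to a two-component
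link, two explicit complex curves cap this link off in $S^2\times S^2$, and the
Thom conjecture for $S^2\times S^2$ gives the inequality. We also shorten the
proof of Feller's characterization of the FDTC among homogeneous quasimorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\geq3$ is an integer and $B_n$ is the braid group with Artin
generators $a_1,\dots,a_{n-1}$. We write $B_{n-1}$ for the subgroup generated by
$a_2,\dots,a_{n-1}$, and $\Delta^2=(a_1\cdots a_{n-1})^n$ for the \emph{full
twist}, which is central. The \emph{writhe} $\wri(\beta)$ of a braid $\beta$ is
its exponent sum. Its \emph{fractional Dehn twist coefficient (FDTC)}
$\omega(\beta)$ is a rational number that counts the full twists in $\beta$; the
definition is recalled in Section~\ref{sec:proof}.

\subsection*{The slice-Bennequin inequality for the FDTC}
Given an oriented link $L\subset S^3$, let $\chi_4(L)$ be the maximum of
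$\chi(F)$ over all compact oriented smooth surfaces $F\subset B^4$ that have
boundary $L$ and no closed component. If $L$ is a knot with slice genus
$g_4(L)$, then $\chi_4(L)=1-2g_4(L)$. Rudolph's \emph{slice-Bennequin
inequality}~\cite{Rud93} concerns the closure $\widehat\beta$ of a braid:
\begin{equation}\label{eq:sB}
|\wri(\beta)|\leq n-\chi_4\bigl(\widehat\beta\bigr)
\quad\text{for all }\beta\in B_n.
\end{equation}
In response to a question from~\cite{HKK}, Feller proved the following analogue.

\begin{thm}[{\cite[Theorem~3]{Fel22}}]\label{thm:main}
For every $n\geq3$ and every $\beta\in B_n$,
\[|\omega(\beta)|\leq n-\chi_4\bigl(\widehat\beta\bigr).\]
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.
Call a braid \emph{$a_1$-negative} if it is represented by a word in which
$a_1^{-1}$ occurs and $a_1$ does not. We show that each negative full twist
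improves~\eqref{eq:sB} by $2$, in the following sense.

\begin{prop}\label{prop:twist}
Let $\beta\in B_n$ and let $m\geq0$ be an integer. If $\Delta^{2m}\beta$ is
$a_1$-negative, then
\[\wri(\beta)+2(m+1)\leq n-\chi_4\bigl(\widehat\beta\bigr).\]
\end{prop}

Theorem~\ref{thm:main} follows by averaging this inequality
with~\eqref{eq:sB}. Our $4$-dimensional input is the Thom conjecture for
$S^2\times S^2$, a theorem from the 1990s.

\begin{thm}[{\cite{Rub96,LL98}}]\label{thm:thom}
Let $\Sigma\subset S^2\times S^2$ be a smoothly embedded closed connected
oriented surface. If the two projections $\Sigma\to S^2$ have degrees $a\geq1$
and $b\geq1$, then $\Sigma$ has genus at least $(a-1)(b-1)$.
\end{thm}

Since $(a-1)(b-1)$ is the genus of a smooth complex curve of bidegree $(a,b)$,
this is also a special case of the symplectic Thom conjecture~\cite{OS00}.
Theorem~\ref{thm:thom} implies~\eqref{eq:sB} as well (Remark~\ref{rmk:sB}), so
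it is the only result from $4$-manifold theory that we need.

\subsection*{The characterization of the FDTC}
A function $f\colon B_n\to\R$ is a \emph{homogeneous quasimorphism of defect at
most $1$} if $f(\beta^k)=kf(\beta)$ and
$|f(\alpha\beta)-f(\alpha)-f(\beta)|\leq1$ for all braids $\alpha,\beta$ and
integers $k$. By work of Malyutin~\cite{Mal04}, $\omega$ is such a function,
with $\omega(\Delta^2)=1$ and $\omega(B_{n-1})=\{0\}$. Feller also proved the
converse.

\begin{thm}[{\cite[Theorem~1]{Fel22}}]\label{thm:char}
If $f\colon B_n\to\R$ is a homogeneous quasimorphism of defect at most $1$ with
$f(\Delta^2)=1$ and $f(B_{n-1})=\{0\}$, then $f=\omega$.
\end{thm}

We include a shortened version of his argument. It plays no role in the proof of
Theorem~\ref{thm:main}.

\subsection*{Ingredients for the proofs and outline}
Section~\ref{sec:context} compares our proof with earlier work.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Besides
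Theorem~\ref{thm:thom}, it uses the definition of $\omega$ by means of the
Dehornoy order, band moves, and the genus of the standard Seifert surface of a
torus knot. Theorem~\ref{thm:char} is proved in Section~\ref{sec:char}.

\section{Context for Theorem~\ref{thm:main}: Rudolph's argument and Upsilon}
\label{sec:context}

\subsection*{Rudolph's argument}
The inequality~\eqref{eq:sB} is proved by inserting positive generators into a
braid until its closure is a torus knot, whose slice genus is known by work of
Kronheimer and Mrowka; see~\cite{Rud93,KM94}. We use Rudolph's insertions in the
same way, but we stop at a different family of braids. Something beyond the
slice genus of torus knots is to be expected here: the $3$-braids
$\Delta^{2k}a_1^{-1}a_2^{1-6k}$ have unbounded FDTC, while the invariants $\tau$
and $s$ of their closures stay bounded~\cite{HKK}.

\subsection*{The proof via Upsilon}
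The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite{Fel22}. It rests on a theorem of Feller and
Hubbard~\cite[Theorem~1.3]{FH19}, which expresses $\omega$ through the writhe
and the homogenization of the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz, and
Szab\'o~\cite{OSS17}. That theorem in turn needs the additivity of $\Upsilon$,
its slice genus bound, its values on torus knots, and the formal properties of
homogenization. Feller combines it with cobordisms between closures of powers of
$\beta$ and connected sums of copies of $\widehat\beta$, and passes to a limit.
This gives $2\omega(\beta)-\wri(\beta)\leq n-\chi_4(\widehat\beta)$, which he
then averages with~\eqref{eq:sB}.

We keep this final averaging. We also keep an idea from~\cite[Section~4]{FH19}:
when all letters $a_1^{\pm1}$ in a word have the same sign, they can be removed
by band moves at a cost that the writhe accounts for exactly. The rest,
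including all of knot Floer homology, is replaced by the construction of one
closed surface in Lemma~\ref{lem:model}.

\subsection*{Capping off}
Closing up a surface with boundary inside a closed $4$-manifold in order to
apply a genus bound is a standard method; see~\cite{ACMPS,MM24} for recent
examples. Our contribution is the particular cap. One of its two pieces is a
holomorphic disc taken with the \emph{opposite} of its complex orientation. This
disc caps off a strand that contributes $-2(n-1)m$ to the writhe, yet it lowers
the bound on twice the genus by only $2(n-2)m$. The difference is the term $2m$
in Proposition~\ref{prop:twist}.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{The Dehornoy order and the FDTC}
Write $\alpha\prec\beta$ if, for some $i$, the braid $\alpha^{-1}\beta$ is
represented by a word in $a_i,a_{i+1}^{\pm1},\dots,a_{n-1}^{\pm1}$ in which
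$a_i$ occurs. Dehornoy proved that $\prec$ is a left-invariant total order on
$B_n$~\cite{Deh94}. Let $\lfloor\beta\rfloor$ be the largest integer $j$ with
$\Delta^{2j}\preceq\beta$. The FDTC is
$\omega(\beta)=\lim_{k\to\infty}\lfloor\beta^k\rfloor/k$, and it satisfies
$\omega(\beta^{-1})=-\omega(\beta)$ and
$\omega(\Delta^{2}\beta)=\omega(\beta)+1$; see~\cite{Mal04}. We recall a
well-known consequence of the definition.

\begin{lemma}\label{lem:neg}
If $\omega(\beta)<0$, then $\beta$ is $a_1$-negative.
\end{lemma}
\begin{proof}
Suppose that $\beta$ is not $a_1$-negative. Since $\prec$ is total, $\beta$ is
then represented by a word without $a_1^{-1}$. For $k\geq1$, it follows that
$\Delta^2\beta^k$ is represented by a word with $a_1$ and without $a_1^{-1}$.
Thus $\Delta^{-2}\prec\beta^k$ and $\lfloor\beta^k\rfloor\geq-1$, which gives
$\omega(\beta)\geq0$.
\end{proof}

\subsection*{Reduction to one family of braids}
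For $\beta\in B_n$, set
\[d(\beta)=n-\chi_4\bigl(\widehat\beta\bigr)-\wri(\beta).\]
This quantity is invariant under conjugation. Inserting a letter $a_i$ into a
braid word changes the closure by one oriented band move, so it lowers $\chi_4$
by at most $1$. It also raises the writhe by $1$. Hence
\begin{equation}\label{eq:insert}
d(\alpha a_i\alpha')\leq d(\alpha\alpha')
\quad\text{for all $\alpha,\alpha'\in B_n$ and all $i$.}
\end{equation}
Let $\delta=a_2a_3\cdots a_{n-1}$. The following lemma is proved at the end of
this section.

\begin{lemma}\label{lem:model}
Let $m\geq0$ and $r>nm$ be integers, with $r$ coprime to $n-1$. Then
$d\bigl(\Delta^{-2m}\delta^ra_1^{-1}\bigr)\geq2m+2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Take a word for $\Delta^{2m}\beta$ with $a_1^{-1}$ and without $a_1$. Permuting
it cyclically changes $\beta$ by a conjugation. So we may assume that
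$\beta=\Delta^{-2m}va_1^{-1}$, where $v$ is a word without $a_1$.

We now insert positive generators into $v$. First, cancel each negative letter
by inserting its inverse next to it. This leaves a positive word in
$a_2,\dots,a_{n-1}$. Next, complete each letter of that word to a copy of
$\delta$. Finally, append copies of $\delta$ until their total number $r$
exceeds $nm$ and is coprime to $n-1$. By~\eqref{eq:insert} and
Lemma~\ref{lem:model},
\[d(\beta)\geq d\bigl(\Delta^{-2m}\delta^ra_1^{-1}\bigr)\geq2m+2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure of $\beta^{-1}$ is the reversed mirror image of $\widehat\beta$ and
has the same $\chi_4$. So we may assume that $\omega(\beta)\leq0$. If
$\omega(\beta)=0$, the claim follows from~\eqref{eq:sB}. Otherwise, let $m\geq0$
be the integer with $m<|\omega(\beta)|\leq m+1$. Then
$\omega(\Delta^{2m}\beta)<0$, so $\Delta^{2m}\beta$ is $a_1$-negative by
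Lemma~\ref{lem:neg}. Proposition~\ref{prop:twist} and~\eqref{eq:sB} give
\[\wri(\beta)+2(m+1)\leq n-\chi_4\bigl(\widehat\beta\bigr)
\quad\text{and}\quad
-\wri(\beta)\leq n-\chi_4\bigl(\widehat\beta\bigr).\]
Adding these, we obtain
$|\omega(\beta)|\leq m+1\leq n-\chi_4(\widehat\beta)$.
\end{proof}

\subsection*{A closed surface in $S^2\times S^2$}
We regard $S^2$ as $\C\cup\{\infty\}$ and use coordinates $(z,w)$ on
$S^2\times S^2$. We identify $B^4$ with the bidisc
$W=\{|z|\leq2,\ |w|\leq2\}$, whose corners are rounded. Braids are closed in
$\partial W$ around the axis $\{z=0\}\cap\partial W$.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Set $\beta=\Delta^{-2m}\delta^ra_1^{-1}$, $p=n-1$, and $q=r-pm$. Then $q>m$, the
integers $p$ and $q$ are coprime, and
\begin{equation}\label{eq:wr}
\wri(\beta)=(p-1)r-p(p+1)m-1=(p-1)q-2pm-1.
\end{equation}
The permutation of $\delta^r$ is a $p$-cycle on $\{2,\dots,n\}$, so
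$\widehat\beta$ is a knot. Let $g$ be its slice genus.

\smallskip
\emph{The link.}
Consider $\beta a_1=\Delta^{-2m}\delta^r$. Arrange the last $p$ strands evenly
on a circle, and place the first strand on a larger concentric circle. The braid
$\delta^r$ rotates the inner circle through $r/p$ turns, and $\Delta^{-2m}$
rotates both circles through $-m$ turns. In total, the inner strands make $q/p$
turns and the outer strand makes $-m$ turns. So the closure of $\beta a_1$ is
the link $K\cup U\subset\partial W$, where
\[K=\{(2u^p,u^q):|u|=1\}\quad\text{and}\quad U=\{(u,2u^{-m}):|u|=1\}.\]
These curves lie on concentric tori, the one containing $U$ being closer to the
axis. Both are oriented by letting $u$ run counterclockwise.

Attach the band corresponding to the letter $a_1$ to a surface of genus $g$ for
$\widehat\beta$. The result is a properly embedded connected oriented surface
$F\subset W$ with $\partial F=K\cup U$ and $\chi(F)=-2g$. Thus $F$ has genus
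$g$.

\smallskip
\emph{The cap.}
Extend the parametrization of $K$ outwards and that of $U$ inwards:
\[C=\{(2u^p,u^q):1\leq|u|\leq\infty\}\quad\text{and}\quad
D=\{(u,2u^{-m}):|u|\leq1\}.\]
The first parametrization is injective because $p$ and $q$ are coprime, and $D$
is the graph of a map to $S^2$. So $C$ and $D$ are discs. Since
\[C\subset\{|z|\geq2\}\quad\text{and}\quad D\subset\{|z|\leq1,\ |w|\geq2\},\]
they are disjoint from each other and from the interior of $W$. (For $m=0$ the
disc $D$ lies in $\partial W$, which is harmless.) With their complex
orientations, $\partial C=-K$ and $\partial D=U$. Therefore
\[F\cup C\cup(-D)\]
is a closed connected oriented surface of genus $g$ in $S^2\times S^2$. After
rounding the corners along $K\cup U$, it is smoothly embedded except possibly at
the point $(\infty,\infty)\in C$. In the coordinates $(1/z,1/w)$ near that
point, $C$ is the curve $t\mapsto(t^p/2,t^q)$, which is a cone on the torus knot
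$T_{p,q}$. Inside a small ball, replace this cone by the standard Seifert
surface of $T_{p,q}$. We obtain a smoothly embedded closed connected oriented
surface $\Sigma$, in the same homology class, of genus
\[g+\tfrac12(p-1)(q-1).\]

\smallskip
\emph{The degrees.}
To find the degrees of the two projections, we count preimages in
$F\cup C\cup(-D)$ of a point $c\in\C$ with $|c|>2$. None of them lies in $F$.
The equation $z=c$ has $p$ solutions on $C$ and none on $D$. The equation $w=c$
has $q$ solutions on $C$ and $m$ solutions on $D$. Both discs are holomorphic,
so the solutions on $C$ count positively and those on $-D$ count negatively.
Hence the degrees are $p$ and $q-m\geq1$.

\smallskip
Theorem~\ref{thm:thom} now gives $g+\frac12(p-1)(q-1)\geq(p-1)(q-m-1)$, that is,
$2g\geq(p-1)(q-2m-1)$. Together with~\eqref{eq:wr}, this yields
\begin{align*}
d(\beta)&=p+2g-\wri(\beta)\\
&\geq p+(p-1)(q-2m-1)-(p-1)q+2pm+1=2m+2.\qedhere
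\end{align*}
\end{proof}

\begin{remark}\label{rmk:sB}
The same construction without $U$ and $D$ proves~\eqref{eq:sB}. Let $q\geq1$ be
coprime to $n$, and cap off a surface of minimal genus for $T_{n,q}$ with the
disc $C$, taking $p=n$. The resulting surface has degrees $n$ and $q$, so
Theorem~\ref{thm:thom} gives $2g_4(T_{n,q})\geq(n-1)(q-1)$. This says that
$d\bigl((a_1\cdots a_{n-1})^q\bigr)\geq0$. As in the proof of
Proposition~\ref{prop:twist}, every braid can be brought into this form by
inserting positive generators. Thus $d(\beta)\geq0$ and $d(\beta^{-1})\geq0$ for
all $\beta$, which is~\eqref{eq:sB}.
\end{remark}

\section{The proof of Theorem~\ref{thm:char}}\label{sec:char}

As in~\cite{Fel22}, the idea is to trade two letters $a_1^{\pm1}$ of the same
sign for one full twist and one use of the bound on the defect. In place of the
computation with half twists given there, we use only the standard identity
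\begin{equation}\label{eq:twist}
\Delta^2=a_1\rho\,a_1\delta^{n-1},\quad\text{where }
\rho=a_2\cdots a_{n-1}a_{n-1}\cdots a_2\in B_{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Like every homogeneous quasimorphism, $f$ is invariant under conjugation and
additive on commuting elements. Let $x\in B_{n-1}$. By~\eqref{eq:twist},
\[a_1^{-1}xa_1^{-1}=\Delta^{-2}\rho\gamma,\quad\text{where }
\gamma=a_1(\delta^{n-1}x)a_1^{-1}.\]
The braid $\gamma$ is conjugate into $B_{n-1}$, so $f(\gamma)=0$. For all
$\alpha,\alpha'\in B_n$, we get
\begin{equation}\label{eq:trade}
f(\alpha\,a_1^{-1}xa_1^{-1}\alpha')=f(\alpha'\alpha\rho\gamma)-1
\leq f(\alpha'\alpha\rho)=f(\alpha\rho\alpha').
\end{equation}

Suppose that $\omega(\beta)<0$. By Lemma~\ref{lem:neg}, $\beta^2$ is represented
by a word with no $a_1$ and an even number of letters $a_1^{-1}$.
By~\eqref{eq:trade}, we can remove these letters two at a time without
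decreasing $f$. We end in $B_{n-1}$, so $2f(\beta)=f(\beta^2)\leq0$.

Now let $\beta$ be arbitrary, and let $j$ be the integer with
$\omega(\beta)<j\leq\omega(\beta)+1$. The previous paragraph applies to
$\Delta^{-2j}\beta$ and gives $f(\beta)\leq j\leq\omega(\beta)+1$. So the
homogeneous function $f-\omega$ is bounded above, and therefore it is zero.
\end{proof}

\end{document}
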